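\documentclass{article}

\usepackage{amsthm,amsfonts,amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\Int}{\operatorname{int}}

\title{{\bf Standard and exotic measured foliations\\ by Euclidean spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}
Let $(X,\F,\mu)$ be an oriented foliation of dimension $n$ with a finite
ergodic invariant transverse measure. We require only measurability in
the transverse direction, so that compact laminations are included, and
we call such a triple a {\em measured foliation}. Saturated null sets are
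neglected. A map is {\em of class $MC^0$} if it is measurable and
continuous on each leaf, and an {\em isomorphism} is a measure class
preserving measurable bijection which is a homeomorphism from each leaf
to a leaf. We say that the foliation is {\em standard} if it is isomorphic
to the suspension of a free action of $\Z^n$ preserving a finite measure.

In dimension two, Berm\'udez \cite[Th\'eor\`eme D]{Be} relates the
vanishing of the Euler characteristic to amenability and to the existence
of flat metrics on the leaves. The geometric part of that statement comes
from the work of Berm\'udez and Hector \cite{BH}, and says in particular
that {\em every amenable measured foliation by planes is standard}. This
paper determines what becomes of that uniformization theorem in higher
dimensions. An amenable foliation with contractible leaves has zero Euler
characteristic, since all its $L^2$-Betti numbers vanish \cite{Ga}, and
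it is stably orbit equivalent to an action of $\Z^n$ \cite{CFW}. If its
leaves are copies of $\R^n$, then neither the leaves nor the transverse
dynamics distinguish it from a standard foliation. Our first result is
that it can nevertheless be exotic.

By a {\em Euclidean structure} we mean a measurable family of distances on
the leaves, inducing their topology, for which each leaf is isometric to
$\R^n$. A complete flat Riemannian metric of class $MC^0$ on simply
connected leaves is an example. No bound or integrability is imposed.

\begin{thmA}
For every $n\geq 3$ there is a compact lamination, all of whose leaves are
diffeomorphic to $\R^n$, with an ergodic invariant transverse measure for
which it is amenable and has no Euclidean structure. In particular it is
not standard, and it is not the orbit foliation of a free action of $\R^n$
of class $MC^0$.
\end{thmA}

The obstruction is a fundamental group at infinity which is not visible on
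any single leaf. An amenable foliation has a {\em filtration}, that is, an
increasing exhaustion by Borel subcomplexes $B_k$ whose leafwise
components are compact. We say that it is {\em measurably simply connected
at infinity} if the filtration can be chosen so that, for every $k$ and
almost every leaf $L$, the inclusion
$$
L-B_{k+1}\longrightarrow L-B_k
$$
is trivial on $\pi_0$ and on $\pi_1$. Each $B_k$ has infinitely many
components in $L$, so this is a condition on the way in which they are
linked together. Outside two dimensions it is the only obstruction.

\begin{thmB}
Let $(X,\F,\mu)$ be an amenable measured foliation with contractible leaves
of dimension $n=3$ or $n\geq 6$. The following five conditions are
equivalent:
\begin{enumerate}
\item it is standard;
\item it is the orbit foliation of a free action of $\R^n$ of class $MC^0$;
\item it has a Euclidean structure;
\item it is measurably simply connected at infinity;
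\item it has an exhaustion by piecewise linear balls (see
\S\ref{sec:filt}).
\end{enumerate}
\end{thmB}

The implications (5)$\Rightarrow$(1)$\Rightarrow$(2)$\Rightarrow$(3)$\Rightarrow$(4)
are proved for all $n\geq3$. We do not prove (4)$\Rightarrow$(5) in
dimensions $4$ and $5$. Theorem B is a measured form of the
characterization of Euclidean space by Stallings \cite{St} and, in
dimension three, by Edwards \cite{Ed}, and its proof adapts their
arguments. As in \cite{St}, the obstruction disappears in products.

\begin{thmC}
The product of two amenable measured foliations with contractible leaves of
positive dimension is standard whenever its dimension is at least $6$.
\end{thmC}

For example, the square of each foliation of Theorem A is standard. The
factors in Theorem C need not have Euclidean leaves. Ghys \cite{Gh} showed
that only six open surfaces occur as generic leaves, and one might expect
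recurrence to exclude wild contractible manifolds as well. It does not.

\begin{thmD}
For every $n\geq3$ there is a compact lamination of dimension $n$, all of
whose leaves are contractible, with an amenable ergodic invariant
transverse measure for which almost no leaf is simply connected at
infinity. For $n=3$ almost every leaf is the Whitehead manifold.
\end{thmD}

By geometrization, the universal cover of a closed aspherical $3$-manifold
is $\R^3$. Theorem D shows that this consequence of geometrization does not
extend to measured laminations.

Our examples use the links of Whitehead \cite{Wh} and Bing \cite{Bi}. They
are carried to higher dimensions by letting the circle factors of a torus
take turns, a device which goes back to Blankinship \cite{Bl}, and the
pieces are assembled along a tree of the same kind as the canopy tree of
\cite{AW}. Theorem A needs one more ingredient: a linking which persists
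when any set of fewer than half of the pieces is removed, although each
piece separately lies in a ball.

\medskip
The first three sections prepare the proofs. In \S1 we fix conventions and
recall some piecewise linear topology. In \S2 we compare exhaustions by
cells with flat structures. In \S3 we construct a compact lamination from
a sequence of links. The four theorems are proved in \S4.

\section{Some preliminary results}

\subsection{Triangulations and blocks}
A measured foliation will be given with a Borel triangulation $\K$, as in
\cite{Be}, for which the leaves are oriented combinatorial manifolds and the
set of vertices has finite measure. Smooth measured foliations of compact
manifolds have such triangulations \cite{HL}, and our examples will be
triangulated directly. All leaves are non-compact and without boundary.
Topological terms such as interior and component refer to the leaf
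topology.

A {\em block} is a Borel subcomplex of $\K$ whose components are finite. The
measure of a union of components of a block is the measure of its set of
vertices. For a block $B$ and a Borel set $C$ we write
$$
B\subset_\epsilon C
$$
if the components of $B$ which are not contained in $\Int C$ have total
measure less than $\epsilon$.

Fix a Borel total order on the vertices. A finite subcomplex with finitely
many marked subcomplexes then has one of countably many combinatorial
types. Whenever a polyhedron or a PL map is shown to exist for such data,
we choose one for each type. The objects so chosen are Borel and again have
countably many types. All PL choices below are made in this way.

\subsection{Filtrations}\label{sec:filt}
A {\em filtration} is an increasing sequence of blocks $F_m$ whose union is
$X$. An amenable foliation has one. Indeed, by \cite{CFW} the leaf relation
on the vertices is an increasing union of finite Borel equivalence
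relations $E_m$, and we can take for $F_m$ the subcomplex spanned by the
vertices which are $E_m$-equivalent to all their neighbours.

Each compact subset of a leaf lies in the interior of a single component of
$F_m$ for large $m$. Since the measure is finite, this gives the following
statement, which we shall use constantly.

\begin{lem}\label{lem:most}
Let $(F_m)$ be a filtration and $B$ a block. Suppose that a compact subset
$H_\Delta$ of its leaf is assigned measurably to each component $\Delta$ of
$B$. Then the measure of the components $\Delta$ for which
$\Delta\cup H_\Delta$ is not in the interior of one component of $F_m$ tends
to $0$.\qed
\end{lem}

Consider a class $\mathcal C$ of compact subsets of leaves, for instance PL
$n$-balls. A {\em $\mathcal C$-packing} is a Borel subset $C$ of a block $D$
which meets each component of $D$ in a finite disjoint union of members of
$\mathcal C$. An {\em exhaustion by $\mathcal C$} is a filtration $(D_k)$
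together with $\mathcal C$-packings $C_k\subset D_k$ such that
$$
D_k\subset\Int C_{k+1}\qquad\text{for all }k .
$$

\begin{lem}\label{lem:nest}
Suppose that the foliation is amenable, and that for every block $B$ and
every $\epsilon>0$ there is a $\mathcal C$-packing $C$ with
$B\subset_\epsilon C$. Then there is an exhaustion by $\mathcal C$.
\end{lem}
\begin{proof}
Let $(F_m)$ be a filtration. Given $C_k\subset D_k$, choose $m\geq k$ with
$D_k\subset_{2^{-k}}F_m$, and then a packing $C_{k+1}\subset D_{k+1}$ with
$F_m\subset_{2^{-k}}C_{k+1}$. Thus $D_k\subset_{2^{1-k}}C_{k+1}$. Keep a
component of $D_k$ if it lies in $\Int C_{k+1}$, the component of $D_{k+1}$
containing it lies in $\Int C_{k+2}$, and so on indefinitely. Discard the
other components, with the part of $C_k$ which they contain. The measure
discarded from $D_k$ is at most $2^{2-k}$. What remains satisfies the
required inclusions, and the measure of the vertices outside $D_k$ tends to
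$0$. As $D_k\subset\Int D_{k+1}$, the remaining blocks form a filtration.
\end{proof}

\subsection{Piecewise linear topology}\label{sec:PL}
Let $M$ be a PL $n$-manifold without boundary. We use the theory of regular
neighbourhoods \cite{RS} and three classical facts.

\begin{enumerate}
\item[(a)] {\em The disc theorem} \cite{RS}. If $M$ is connected and oriented
and $n\geq2$, two orientation preserving PL embeddings in $M$ of a finite
disjoint union of $n$-balls differ by a compactly supported ambient isotopy.

\item[(b)] {\em Unknotting in the trivial range.} Let $P$ be a closed
subpolyhedron of $M$ with $2\dim P+2\leq n$. Let $f:P\to M$ be homotopic to
the inclusion by a homotopy which is stationary outside a compact set. If
$f(P)$ misses a compact set $A$, there is a compactly supported PL
homeomorphism $h$ of $M$ such that $h(P)$ misses $A$. Indeed general position
turns the homotopy into an isotopy, and isotopies in codimension at least
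three are ambient \cite{Hu}.

\item[(c)] {\em Zeeman's lemma} (see \cite{MZ}). If $Z\subset M$ is a compact
null-homotopic polyhedron with $1\leq\dim Z\leq n-3$, then $Z$ is contained
in a compact polyhedron $Y\subset M$ which collapses to a polyhedron of
dimension less than $\dim Z$.
\end{enumerate}

\section{Cells and flat structures}

\subsection{From balls to the torus}

\begin{prop}\label{prop:balls}
A measured foliation of dimension $n\geq2$ with an exhaustion by PL balls is
standard.
\end{prop}
\begin{proof}
Discard the balls which contain no vertex of $\K$; the others are still
nested and exhaust $X$. The set of balls of level $k$ carries the transverse
measure. Its total mass $m_k$ is the integral, over the vertices of $C_k$, of
the reciprocal of the number of vertices in their ball. The leaves being
non-compact, $m_k\to0$.

We pass to a subsequence of the levels, and construct for each ball $\Delta$
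an integer $\ell(\Delta)\geq3$ and an orientation preserving PL homeomorphism
$$
\phi_\Delta:\Delta\to[1,\ell(\Delta)-1]^n .
$$
At the first level take $\ell=3$. Suppose one level has been treated. Let
$\Delta$ be a ball of a later level and $\Delta_i$ the treated balls of the
former level which it contains. Put
$$
V=\sum_i\ell(\Delta_i)^n,\qquad s=\max_i\ell(\Delta_i),\qquad
a=\lceil V^{1/n}\rceil+s,
$$
with $V=s=0$ if there are none. By the theorem of Meir and Moser \cite{MM},
cubes of total volume $V$ and of sides at most $s$ can be packed, parallel to
the axes, in a cube of side $V^{1/n}+s$. Pack the cubes
$[0,\ell(\Delta_i)]^n$ in $[1,a+1]^n$ by translations $\tau_i$. Since the sides
are integers, we may replace the coordinates of $\tau_i$ by their integer
parts. Set $\ell(\Delta)=a+3$. The maps $\phi_{\Delta_i}+\tau_i$ have disjoint
images, at distance at least $1$ from the boundary of
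$[1,\ell(\Delta)-1]^n$. By the disc theorem they extend to a homeomorphism
$\phi_\Delta$.

Write $\ell$ and $\ell'$ for the side functions on the old and new levels,
and $m$ for the mass of the new level. Invariance of the measure gives
$\int V=\int\ell^n$. Hence, for every $S>0$,
$$
\|\ell'\|_{L^n}\leq\|\ell\|_{L^n}+\|s\|_{L^n}+4m^{1/n},
\qquad
\int s^n\leq S^nm+\int_{\{\ell>S\}}\ell^n .
$$
By choosing first $S$ and then the new level, we make the increase of the
norm as small as we wish. We can therefore keep $\int\ell^n$ bounded along
the subsequence.

The maps $\phi_\Delta$ agree modulo $\Z^n$ and define a Borel map
$\rho:X\to\R^n/\Z^n$. On each leaf, $\rho$ lifts to a homeomorphism onto an
increasing union of cubes, each containing the $1$-neighbourhood of the
previous one. This union is $\R^n$. So $X$ is the suspension of the free
action of $\Z^n$ by translations on $\rho^{-1}(0)$. This action preserves
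$\mu$, and $\mu(\rho^{-1}(0))\leq\sup\int\ell^n<\infty$.
\end{proof}

\subsection{From a Euclidean structure to convex cells}
The next statement is a variant of the Rokhlin lemma for actions of $\R^n$
\cite{Li}. We prove it directly, because a Euclidean structure comes with
neither an action nor a finite volume. A {\em convex body} is a compact
convex set with non-empty interior.

\begin{prop}\label{prop:convex}
Let an amenable measured foliation have a Euclidean structure. For every
block $B$ and every $\epsilon>0$ there is a packing $C$ by convex bodies with
$B\subset_\epsilon C$.
\end{prop}
\begin{proof}
Fix $r>0$. The vertices of the iterated barycentric subdivisions of $\K$ are
dense in each leaf. A locally finite Borel graph has a countable Borel
colouring, and one of bounded degree has a finite Borel colouring
\cite{KST}. So these vertices form a countable union of $r$-separated Borel
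sets, and a greedy choice gives an $r$-separated Borel set $N$ which comes
within $r$ of every point. Colour $N$ with $c=c(n)$ colours so that distinct
points at distance at most $6r$ have different colours.

Give the colours independent uniform weights in $[0,r^2]$, and let $w_p$ be
the weight of the colour of $p\in N$. Each leaf is tiled by the convex cells
$$
Q_p=\{x:\ |x-p|^2+w_p\leq|x-q|^2+w_q\ \text{ for all }q\in N\text{ in the leaf}\},
$$
and $Q_p$ lies within $2r$ of $p$. Let $v$ be a vertex of $B$, and suppose that
the diameter $d(v)$ of its component is at most $r$. If this component is not
in the interior of a cell, then the ball of radius $d(v)$ about $v$ meets
$Q_p\cap Q_q$ for two points $p\neq q$ within $3r$ of $v$. On that ball the
affine function $|x-p|^2-|x-q|^2$ ranges over an interval of length at most
$24rd(v)$, and this interval must contain $w_q-w_p$. There are at most $c^2$
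such pairs, so the event has probability at most $24c^2d(v)/r$.

By dominated convergence and Fubini's theorem, there are $r$ and a choice of
weights for which the components of $B$ not interior to a cell have measure
less than $\epsilon/2$. A cell contains finitely many components of $B$ in its
interior. Shrink it slightly so that it still does. The resulting convex
bodies are disjoint. Keep those which lie in $F_m$, where $(F_m)$ is a
filtration and $m$ is large, and apply Lemma~\ref{lem:most}.
\end{proof}

We shall combine this with a consequence of van Kampen's theorem:
\begin{equation}\label{eq:vk}
\parbox{0.85\textwidth}{\em For $n\geq3$, removing from an open set
$U\subset\R^n$ a locally finite family of disjoint convex bodies contained in
$U$ changes neither $\pi_0$ nor $\pi_1$.}
\end{equation}

\section{Laminations built from links}

\subsection{Patterns}
Let $V=D^2\times S^1$. A {\em pattern} is a finite non-empty family of smooth
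orientation preserving embeddings $e_i:V\to\Int V$ with disjoint images. Its
{\em exterior} is $V-\bigcup_i\Int e_i(V)$. The pattern is {\em essential} if
every boundary component of its exterior is $\pi_1$-injective in the
exterior. We start from three examples.
\begin{itemize}
\item The {\em parallel pattern} consists of the two embeddings
$(z,\theta)\mapsto(z/4\pm1/2,\theta)$. Each of them is isotopic, as an
embedding in $V$, to the identity. Each of them alone is essential.
\item The {\em Whitehead pattern} consists of one null-homotopic embedding. Its
exterior is that of the Whitehead link.
\item The {\em Bing pattern} consists of two embeddings, whose cores bound
embedded discs in $V$ meeting in two clasps. Its exterior is that of the
Borromean rings.
\end{itemize}
The last two are essential, because the exterior of a non-split link with at
least two components has incompressible boundary.

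\begin{lem}\label{lem:sigma}
For every $N\geq2$ there is a pattern $\Sigma_N$ with $N$ members such that the
image of each member lies in a smooth ball in $\Int V$, and any two members
form an essential pattern.
\end{lem}
\begin{proof}
Take disjoint parallel copies $V_{ij}$ of $V$ inside $V$, one for each pair
$\{i,j\}\subset\{1,\dots,N\}$. Put a Bing pattern in $V_{ij}$, and let $d_{ij}$
and $d_{ji}$ be the discs bounded by its two cores. The union of all these
discs has the homotopy type of a graph, so it does not separate $V$. For each
$i$ we can therefore join the discs $d_{ij}$, $j\neq i$, in a chain by thin
bands, all the bands being disjoint and meeting the discs only at their
ends. This gives embedded discs $d_i$ with
$$
d_i\cap d_j=d_{ij}\cap d_{ji}.
$$
Let $\Sigma_N$ parametrize thin tubular neighbourhoods of the curves
$\partial d_i$. The $i$-th one lies in a ball neighbourhood of $d_i$. If only
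the members $i$ and $j$ are retained, we may shrink $d_i$ to $d_{ij}$ and $d_j$
to $d_{ji}$. This is an isotopy to the Bing pattern in $V_{ij}$. Since
$V-\Int V_{ij}$ is the product of a torus and an interval, the pair is
essential in $V$.
\end{proof}

Now let $n\geq3$ and
$$
T=D^2\times(S^1)^{n-2}.
$$
For $a\in\{1,\dots,n-2\}$ write $T=V\times(S^1)^{n-3}$, where $V$ contains the
$a$-th circle. Multiplying a pattern by the identity gives a family of
embeddings of $T$ in $\Int T$, which we call the pattern {\em on the axis} $a$.
Its exterior is multiplied by $(S^1)^{n-3}$, so an essential pattern still
has $\pi_1$-injective boundary components. The parallel pattern is the same
on every axis.

\subsection{The foliation of a sequence of patterns}\label{sec:constr}
Let $Q_1,Q_2,\dots$ be patterns, $Q_j$ being taken on the axis $j$ modulo
$n-2$. We call them the {\em special} patterns. Before $Q_j$ insert $r_j\geq1$
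parallel patterns, where $r_j$ will be chosen below. Let $P_1,P_2,\dots$ be the
resulting sequence. Denote by $e_{k,1},\dots,e_{k,N_k}$ the members of $P_k$
and by $E_k$ its exterior, and put
$$
M_k=N_1\cdots N_k,\qquad \Omega_k=\prod_{i>k}\{1,\dots,N_i\},\qquad
X_k=T\times\Omega_k .
$$
Embed $X_{k-1}$ in $X_k$ by
$$
(x,\omega_k,\omega_{k+1},\dots)\longmapsto(e_{k,\omega_k}(x),\omega_{k+1},\dots),
$$
and let $X$ be the union of the $X_k$. We call the sets $T\times\{\omega\}$,
$\omega\in\Omega_k$, the {\em $k$-plaques}. A $k$-plaque consists of a copy of
$E_k$ and $N_k$ plaques of level $k-1$, its {\em children}. Each leaf is an
increasing union of plaques, and the leaves correspond to the tail
equivalence classes in $\Omega_0$.

Give the set $\Omega_k$ of $k$-plaques the uniform product probability divided
by $M_k$. These measures define an invariant transverse measure $\mu$. It is
ergodic by the zero-one law, and amenable because the tail relation is
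hyperfinite.

Fix a smooth triangulation and a Riemannian metric on $\partial T$. Extend
them to $T$ and to the exterior of each pattern, the metrics being products
near the boundary. Let $p_k$ be the number of parallel patterns among
$P_1,\dots,P_k$, and put $\lambda_k=2^{p_k/2n}$. We rescale lengths in $E_k$ as
follows. If $P_k$ is special, we multiply them by
$\lambda_{k-1}=\lambda_k$. If $P_k$ is parallel, we multiply them by
$\lambda_{k-1}u$, where $u$ is a fixed positive smooth function equal to $1$
near the inner boundaries and to $2^{1/2n}$ near the outer one. The rescaled
metrics fit together on $X$.

Since $M_k\geq2^{p_k}$, the contribution of the copies of $E_k$ to the total
volume, or to the total measure of the simplices, is at most
$c(P_k)2^{-p_k/2}$, where $c(P_k)$ depends only on the pattern. The sum of these
terms over the parallel patterns converges. We now choose $r_j$ so large
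that, for $P_k=Q_j$,
\begin{enumerate}
\item $c(Q_j)2^{-p_k/2}\leq2^{-j}$;
\item the rescaled $E_k$, prolonged by cylinders, has injectivity radius at
least $j$, and its curvature tensor and the first $j$ covariant derivatives
of that tensor have norm at most $1/j$;
\item the product collars of the rescaled $E_k$ have width at least $j$.
\end{enumerate}
Then $(X,\F,\mu)$ is a measured foliation and $(X_k)$ is a filtration. The
leaves are complete with uniformly bounded geometry, and the total volume is
finite. If $x_i$ lies in a copy of $E_{k_i}$ and $k_i\to\infty$, the leaves
pointed at $x_i$ converge smoothly to flat $\R^n$. If the points $x_i$ stay in
one of the compact sets $X_k$, a subsequence converges to a pointed leaf of
$X$.

\subsection{Compactification}

\begin{prop}\label{prop:compact}
The foliation $X$ is isomorphic to a saturated Borel set of full measure in a
compact measured lamination. Every leaf of this lamination is isometric to a
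leaf of $X$ or to flat $\R^n$.
\end{prop}
\begin{proof}
We use Gromov's space of pointed immersions, described in detail in
\cite{AB}. Its points are the isomorphism classes of triples $(L,f,x)$, where
$(L,x)$ is a complete connected pointed Riemannian $n$-manifold and
$f:L\to\R^q$ is an immersion. With the topology of smooth convergence on
compact sets it is a foliated space. The leaf through $(L,f,x)$ is obtained by
moving $x$, and is the quotient of $L$ by the isometries preserving $f$. A set
of triples has compact closure if the manifolds have uniformly bounded
geometry, $f$ and each of its derivatives are uniformly bounded, and $df$ is
uniformly injective.

Choose a small $\delta>0$, a Borel $\delta$-separated and $\delta$-dense set
$N\subset X$, and Borel oriented normal coordinates $u_p$ about the points
$p\in N$. For each integer $m\geq1$ choose a finite Borel colouring of $N$ which
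distinguishes points at distance at most $m$. Together with the binary
digits of a Borel injection $N\to\{0,1\}^{\mathbb N}$, these colourings define an
injective Borel map $h$ from $N$ to a countable product of finite sets. Embed
this product topologically in $[1,2]$.

Let $\psi$ be a cut-off function on $\R^n$ equal to $1$ on the ball of radius
$2\delta$ and supported in the ball of radius $3\delta$. Let $\beta\geq0$ be a
bump function supported in the ball of radius $\delta/3$, taking its maximum
$1$ only at the origin. Define $f:X\to\R^q$ by the components
$$
\sum_{p\text{ of colour }c}\psi(u_p)u_p,\qquad\sum_p\beta(u_p),\qquad
\sum_ph(p)\beta(u_p),
$$
where $c$ runs over the colours of the first colouring. This is a leafwise
immersion with the required uniform bounds. Let $\bar X$ be the closure of the
set of triples $(L_x,f,x)$, $x\in X$. It is a compact lamination, oriented by
the first components of $f$.

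In any triple of $\bar X$, the last two components of $f$ determine a net and
its labels. Two distinct points of this net have different labels, since for
large $m$ their $m$-th colours differ. An isometry preserving $f$ therefore
fixes a point. Its differential there is the identity because $f$ is an
immersion, so the isometry is trivial. Hence the leaves of $\bar X$ are exactly
pointed limits of leaves of $X$, which were described above. As $h$ is
injective, the Borel map $X\to\bar X$ is injective. It carries $\mu$ to an
invariant transverse measure, which is finite because the total volume is
finite.
\end{proof}

\section{Proof of Theorems A, B, C and D}

\subsection{Proof of Theorem A}
We apply the construction of \S\ref{sec:constr} with $Q_j=\Sigma_{2^{j+1}}$.

\subsubsection*{Step I: the leaves}
By the smooth disc theorem, a member of $\Sigma_N$ is isotopic to an embedding
of $V$ in $\Int D^2\times J$, where $J$ is an open arc of $S^1$. On the axis $a$,
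this embedding changes only the coordinates $(z,\theta_a)$ of $T$, and sends
$\theta_a$ into $J$. The members of the parallel pattern are isotopic to the
identity. Thus a composition of the maps $e_{k,i}$ which passes through $n-2$
consecutive special patterns is isotopic to an embedding of $T$ in
$\Int D^2\times J^{n-2}$. By isotopy extension, each plaque lies in a smooth
ball interior to a later plaque.

Every leaf of $X$ is therefore a union of smooth closed balls, each interior
to the next, and so is diffeomorphic to $\R^n$. By
Proposition~\ref{prop:compact} the same holds for every leaf of $\bar X$.

\subsubsection*{Step II: the linking persists}

\begin{lem}\label{lem:robust}
Let $\Theta$ be a $k$-plaque and let $S$ be a set consisting of more than half
of its $0$-plaques. Then the meridian $\partial D^2\times\{*\}$ of $\Theta$ is not
null-homotopic in $\Theta-\bigcup S$.
\end{lem}
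\begin{proof}
Define the {\em active} plaques in $\Theta$ by induction on the level. A
$0$-plaque is active if it belongs to $S$. An $i$-plaque is active if it has at
least one active child when $P_i$ is parallel, and at least two when $P_i$ is
special. By induction, in an inactive $i$-plaque the proportion of $0$-plaques
outside $S$ is at least the product of the numbers $1-1/N_l$ over the special
levels $l\leq i$. This product is at least
$$
1-\sum_{j\geq1}2^{-j-1}=\tfrac12 .
$$
So $\Theta$ is active.

Starting from $\Theta$, select one active child of each selected plaque at a
parallel level, and two at a special level. This ends with a subset
$S'\subset S$. The complement in $\Theta$ of the interiors of the plaques of $S'$
is obtained by gluing exteriors of essential patterns along boundary
components, according to a tree. By van Kampen's theorem and the normal form
for amalgamated products, $\pi_1(\partial\Theta)$ injects in the fundamental
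group of this complement. The meridian is thus non-trivial there, and hence
also in the smaller set $\Theta-\bigcup S$.
\end{proof}

\subsubsection*{Step III: end of the proof}
Suppose that $X$ has a Euclidean structure. By Proposition~\ref{prop:convex}
applied to the block $X_0$, there is a packing by convex bodies which contains
more than three quarters of the $0$-plaques, in measure. By
Lemma~\ref{lem:most}, for large $k$ more than half of the $0$-plaques lie in one
of these bodies which is itself interior to a $k$-plaque. By invariance of
the measure, there is a $k$-plaque $\Theta$ for which the set $S$ of such
$0$-plaques contains more than half of those of $\Theta$.

The meridian is null-homotopic in $\Theta$. By \eqref{eq:vk} it remains so after
the convex bodies interior to $\Theta$ are removed. It is then null-homotopic
in $\Theta-\bigcup S$, contrary to Lemma~\ref{lem:robust}. So there is no
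Euclidean structure. The last assertion of the theorem follows from the
implications (1)$\Rightarrow$(2)$\Rightarrow$(3) below.\qed

\subsection{Proof of Theorem B}
The implication (5)$\Rightarrow$(1) is Proposition~\ref{prop:balls}, and
(1)$\Rightarrow$(2) is clear. Under (2), each orbit map is a continuous
bijection from $\R^n$ to a leaf, hence a homeomorphism, and transporting the
Euclidean distance gives (3). Under (3), Proposition~\ref{prop:convex} and
Lemma~\ref{lem:nest} give an exhaustion by convex bodies. The inclusion of
$L-D_{k+1}$ in $L-D_k$ factors through $L-C_{k+1}$, which is simply connected by
\eqref{eq:vk}. This proves (4).

It remains to prove (4)$\Rightarrow$(5). Let $(B_k)$ be a filtration as in (4).
By Lemmas~\ref{lem:most} and~\ref{lem:nest}, it is enough to find, for given $k$
and $\epsilon$, a packing $C$ by PL balls with $B_k\subset_\epsilon C$. We shall
apply Lemma~\ref{lem:most} at most $n+1$ times. Each time, we discard the
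exceptional components, together with the part of $B_k$ which they contain,
and we arrange that their measure is less than $\epsilon/(n+1)$.

\subsubsection*{Step I: moving the $2$-skeleton, for $n\geq6$}
Let $\K'$ be the barycentric subdivision of $\K$, and $P$ its $2$-skeleton in a
leaf $L$. A simplex of $\K'$ meets at most one component of $B_{k+2}$. For such
a component $\Delta$, we modify the inclusion $P\to L$ on the finitely many
simplices which meet $\Delta$. Send the vertices of $\Delta$ to a point of
$L-B_{k+2}$. By (4), we can send the edges meeting $\Delta$ to paths in
$L-B_{k+1}$, and then the triangles meeting $\Delta$ into $L-B_k$. As $L$ is
contractible, the new map is homotopic to the inclusion relative to the
simplices which miss $\Delta$. The moving part of the homotopy has a compact
image $H_\Delta$.

Choose $m_0$ large, and keep the components $\Delta$ for which
$\Delta\cup H_\Delta$ is interior to a component $\Theta_0$ of $B_{m_0}$. Let
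$A(\Theta_0)$ be the part of $B_k$ lying in the components $\Delta$ kept in
$\Theta_0$. The modifications for different $\Delta$ concern different simplices,
so they combine. They give a compactly supported homotopy of
$P\cap\Int\Theta_0$ in $\Int\Theta_0$ to a map which misses $A(\Theta_0)$. By
\S\ref{sec:PL}(b) there is a PL homeomorphism $h$, compactly supported in
$\Int\Theta_0$, such that
$$
h^{-1}(A(\Theta_0))\subset\Theta_0-P .
$$
Let $Z(\Theta_0)$ be the subcomplex of the barycentric subdivision $\K''$ of
$\K'$ spanned by the barycentres of the $\K'$-simplices of $\Theta_0$ of
dimension at least $3$. Its dimension is at most $n-3$.

\subsubsection*{Step II: engulfing the dual skeleton, for $n\geq6$}
We follow McMillan and Zeeman \cite{MZ}. Choose successively
$m_0<m_1<\dots<m_n$, and keep a component $\Theta_i$ of $B_{m_i}$, $i<n$, if it is
contained and null-homotopic in the interior of a component $\Theta_{i+1}$ of
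$B_{m_{i+1}}$. Since the leaves are contractible, Lemma~\ref{lem:most} applies.

Fix a component $\Theta_n$ of $B_{m_n}$. Let $A$ and $Z_0$ be the unions of the
sets $A(\Theta_0)$ and $Z(\Theta_0)$ over all chains of kept components
$\Theta_0\subset\dots\subset\Theta_n$. We again write $h$ for the product of the
corresponding homeomorphisms, whose supports are disjoint. Apply
\S\ref{sec:PL}(c) in the components of the sets $\Int\Theta_1$, then in those of
the sets $\Int\Theta_2$, and so on. We obtain compact polyhedra
$$
Z_0\subset Y_1\searrow Z_1\subset Y_2\searrow Z_2\subset\cdots
$$
in $\Int\Theta_n$, and after fewer than $n$ steps $Z_i$ is a finite set. A finite
set is interior to a finite union of disjoint PL balls in $\Int\Theta_n$. If
$Z_i$ has this property then so has $Y_i$, because a compactly supported
isotopy of $\Int\Theta_n$ moves $Y_i$ into any neighbourhood of $Z_i$. Hence $Z_0$
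is interior to a finite union $Q$ of disjoint PL balls in $\Int\Theta_n$.

Let $t$ be the function, linear on the simplices of $\K''$, equal to $1$ at the
vertices of $Z_0$ and to $0$ at the others. The subcomplex $Z_0$ is full, so it
equals $\{t=1\}$. By Step I, $t$ is positive on the compact set $h^{-1}(A)$. Thus
for small $\eta>0$,
$$
h^{-1}(A)\subset\{t>\eta\},\qquad\{t\geq1-\eta\}\subset Q .
$$
The derived neighbourhoods $\{t\geq\eta\}$ and $\{t\geq1-\eta\}$ correspond under a
PL homeomorphism $g$ which preserves every simplex of $\K''$. So $hg^{-1}(Q)$ is
a finite union of disjoint PL balls in $\Theta_n$ containing $A$ in its
interior. Letting $\Theta_n$ vary gives the required packing.

\subsubsection*{Step III: dimension three}
The components $\Delta$ of $B_{k+1}$ have disjoint regular neighbourhoods
$N_\Delta$. By (4), every loop in $\partial N_\Delta$ is null-homotopic in
$L-B_k$. Choose $m$ large, and keep $\Delta$ if the interior of a component
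$\Theta$ of $B_m$ contains $N_\Delta$ and such null-homotopies for generators of
the fundamental groups of the components of $\partial N_\Delta$. Let $F$ be the
union of the surfaces $\partial N_\Delta$ kept in $\Theta$, and let $A$ be the part
of $B_k$ in the corresponding components $\Delta$.

The closed two-sided surface $F$ lies in $M=\Int\Theta-B_k$, and all its loops
are null-homotopic in $M$. Unless it is a union of spheres, the loop theorem
gives a compressing disc for $F$ in $M$. The loops of the compressed surface
are still null-homotopic in $M$, so finitely many compressions turn $F$ into a
union of disjoint spheres. A generic proper ray starting in $A$ crosses the
original surface an odd number of times, and compressions in $M$ preserve
this parity. Each component of $A$ therefore lies in the compact region
bounded by one of the spheres.

Since $L$ is contractible, these regions are homotopy balls, and hence balls
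by the Poincar\'e conjecture, proved by Perelman (see \cite{MT}). The spheres
obtained from all the components $\Theta$ are disjoint, so the balls are nested
or disjoint. Keep $\Theta$ if, together with its balls, it lies in a component
of a sufficiently late block $B_{m'}$. The maximal balls among those kept form
the required packing.\qed

\subsection{Proof of Theorem C}

\begin{lem}\label{lem:conn}
An amenable measured foliation with contractible leaves of dimension at least
$2$ has a filtration $(B_k)$ such that $L-B_k$ is connected for every $k$ and
almost every leaf $L$.
\end{lem}
\begin{proof}
By Poincar\'e duality $L$ has one end. The {\em hull} of a finite connected
subcomplex is its union with the relatively compact components of its
complement. It is a finite connected subcomplex with connected complement,
and the hulls of disjoint subcomplexes are nested or disjoint. Given a block,
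consider the hulls of its components which lie in a late term of a
filtration, and take the maximal ones. Lemmas~\ref{lem:most}
and~\ref{lem:nest} then give a filtration $(B_k)$ whose components are hulls.

Take disjoint regular neighbourhoods of the components of $B_k$. Each is
connected with connected complement, and $L$ is simply connected, so each has
connected boundary. A path which enters one of them can be diverted along its
boundary. Hence $L-B_k$ is connected.
\end{proof}

One of the two factors in Theorem C has dimension at least $2$. Give it the
filtration $(B_k)$ of Lemma~\ref{lem:conn}, and give the other factor any
filtration $(B'_k)$. Triangulate the product using the orders on the vertices.
It is an amenable measured foliation with contractible leaves, and
$(B_k\times B_k')$ is a filtration. In a leaf $L\times L'$ put $U=L-B_k$ and
$U'=L'-B'_k$. Then
$$
(L\times L')-(B_k\times B_k')=(U\times L')\cup(L\times U') .
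$$
As $L$ and $L'$ are contractible, this open set has the homotopy type of the
join $U*U'$. The join is simply connected, because $U$ is connected and $U'$ is
not empty. So the product is measurably simply connected at infinity, and
Theorem B applies.\qed

\subsection{Proof of Theorem D}
We apply the construction of \S\ref{sec:constr} with every $Q_j$ equal to the
Whitehead pattern. On the axis $a$, this pattern kills the $a$-th generator of
$\pi_1(T)=\Z^{n-2}$ and fixes the others. The parallel pattern induces the
identity. Since $T$ is aspherical, every plaque is null-homotopic in a later
one. Thus the leaves of $X$ are contractible, and by
Proposition~\ref{prop:compact} so are all the leaves of $\bar X$.

Write a leaf of $X$ as the union $L$ of plaques $T_0\subset T_1\subset\cdots$.
Each region $T_k-\Int T_{k-1}$ is the exterior of the Whitehead pattern or of one
member of the parallel pattern, so its boundary components are
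$\pi_1$-injective. It follows that $\pi_1(\partial T_k)$ injects in
$\pi_1(L-T_0)$ for every $k\geq1$. The tori $\partial T_k$ leave every compact set,
so $L$ is not simply connected at infinity. When $n=3$ the parallel patterns
only add collars to the sequence $(T_k)$, and $L$ is the manifold of
\cite{Wh}.\qed

\begin{thebibliography}{CFW}

\bibitem[AW]{AW} M. Aizenman and S. Warzel, The canopy graph and level
statistics for random operators on trees, {\em Math. Phys. Anal. Geom.} 9
(2006).

\bibitem[AB]{AB} J. A. \'Alvarez L\'opez and R. Barral Lij\'o, Bounded geometry
and leaves, {\em Math. Nachr.} 290 (2017).

\bibitem[Be]{Be} M. Berm\'udez, La caract\'eristique d'Euler des feuilletages
mesur\'es, arXiv:math/0503357 (2005).

\bibitem[BH]{BH} M. Berm\'udez and G. Hector, Laminations hyperfinies et
rev\^etements, {\em Ergodic Theory Dynam. Systems} 26 (2006).

\bibitem[Bi]{Bi} R. H. Bing, A homeomorphism between the 3-sphere and the sum
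of two solid horned spheres, {\em Ann. of Math.} 56 (1952).

\bibitem[Bl]{Bl} W. A. Blankinship, Generalization of a construction of
Antoine, {\em Ann. of Math.} 53 (1951).

\bibitem[CFW]{CFW} A. Connes, J. Feldman and B. Weiss, An amenable equivalence
relation is generated by a single transformation, {\em Ergodic Theory Dynam.
Systems} 1 (1981).

\bibitem[Ed]{Ed} C. H. Edwards, Open 3-manifolds which are simply connected at
infinity, {\em Proc. Amer. Math. Soc.} 14 (1963).

\bibitem[Ga]{Ga} D. Gaboriau, Invariants $\ell^2$ de relations d'\'equivalence et
de groupes, {\em Publ. Math. IH\'ES} 95 (2002).

\bibitem[Gh]{Gh} \'E. Ghys, Topologie des feuilles g\'en\'eriques, {\em Ann. of
Math.} 141 (1995).

\bibitem[HL]{HL} J. L. Heitsch and C. Lazarov, Homotopy invariance of foliation
Betti numbers, {\em Invent. Math.} 104 (1991).

\bibitem[Hu]{Hu} J. F. P. Hudson, {\em Piecewise Linear Topology}, Benjamin,
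1969.

\bibitem[KST]{KST} A. S. Kechris, S. Solecki and S. Todorcevic, Borel chromatic
numbers, {\em Adv. Math.} 141 (1999).

\bibitem[Li]{Li} D. A. Lind, Locally compact measure preserving flows, {\em Adv.
Math.} 15 (1975).

\bibitem[MZ]{MZ} D. R. McMillan and E. C. Zeeman, On contractible open
manifolds, {\em Proc. Cambridge Philos. Soc.} 58 (1962).

\bibitem[MM]{MM} A. Meir and L. Moser, On packing of squares and cubes, {\em J.
Combinatorial Theory} 5 (1968).

\bibitem[MT]{MT} J. Morgan and G. Tian, {\em Ricci Flow and the Poincar\'e
Conjecture}, Clay Math. Monographs 3, 2007.

\bibitem[RS]{RS} C. P. Rourke and B. J. Sanderson, {\em Introduction to
Piecewise-Linear Topology}, Springer, 1972.

\bibitem[St]{St} J. Stallings, The piecewise-linear structure of Euclidean
space, {\em Proc. Cambridge Philos. Soc.} 58 (1962).

\bibitem[Wh]{Wh} J. H. C. Whitehead, A certain open manifold whose group is
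unity, {\em Quart. J. Math.} 6 (1935).

\end{thebibliography}

\end{document}
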